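\documentclass[onecolumn]{autart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{frontmatter}
\title{Leader-following consensus for arbitrarily unstable multi-agent systems over jointly connected directed networks from noisy and asynchronously sampled outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies leader-following consensus over directed switching networks that may be disconnected at every instant, when the agents see nothing of their neighbors but noisy and asynchronous output samples. Earlier results for such networks limit the instability of the agents or require additional messages. It is shown that both restrictions can be removed. One nonlinear protocol, designed from the model of a single agent, achieves input-to-state stable consensus at a prescribed exponential rate on every uniformly jointly connected network with a given dwell time. It needs no identifiers, no synchronized timers and no knowledge of the number of agents, of the connectivity period or of the noise level. The result covers Lipschitz triangular agents. For linear agents relative outputs suffice, and the problem is solvable if and only if the agents are stabilizable and detectable. By contrast, no linear protocol that treats its neighbors anonymously solves the problem when the agents have an exponentially unstable mode.
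\end{abstract}
\end{frontmatter}

\section{Introduction}
In many Multi-Agent Systems (MAS), from vehicle formations to networks of oscillators, a group of followers has to reproduce the motion of a leader that few of them can observe. Links appear and disappear, so that the network may never be connected. The standard hypothesis in this situation is uniform joint connectivity: the leader reaches every follower in the union of the graphs over any time window of some fixed length. For single integrators this hypothesis suffices \cite{JLM,Moreau}. A basic question is whether it suffices for general agents.

The difficulty is instability, since the error of a follower grows while it is cut off and then contaminates its neighbors. General linear agents have been treated when no eigenvalue lies in the open right half-plane \cite{SS}, when the system matrix is marginally stable \cite{SuHuang}, or when the switching is fast \cite{NWX}. Exponentially unstable modes have been allowed in \cite{WZF} for leaderless consensus and recently in \cite{CLH} for leader-following consensus. The latter work uses full state measurements and undirected links between followers. It requires the growth rate $\alpha$ of the agents to satisfy $\alpha T_c<\ln(1/\delta_{\mathcal G})$, where $T_c$ is the connectivity period and $\delta_{\mathcal G}\in(0,1)$ depends on the graphs. The admissible instability thus vanishes as the outages get longer.

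Sampling creates a similar conflict even on a fixed graph, where a common static gain tolerates only an instability determined by the Laplacian spectrum \cite{YX}. M\'enard, Ajwad, Moulay, Coirault and Defoort \cite{Menard} have considered Lipschitz triangular agents that transmit only noisy output samples, at asynchronous instants. They obtain exponential practical consensus on a fixed directed graph, with gains and a sampling bound that depend on this graph. Switching graphs have been considered in the same framework for second-order agents, under an average dwell time condition \cite{Ajwad}.

Another line of work removes the limit on instability by enlarging the messages. In the distributed observer of Mitra, Richards, Bagchi and Sundaram \cite{Mitra}, each node sends its estimate together with an integer giving its age, and adopts the freshest estimate it receives. In \cite{Xu}, the agents compute reachability indicators in order to discard the neighbors that are cut off from the leader. Such exact side information is not available when the agents only measure each other's outputs.

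The present paper keeps the information pattern of \cite{Menard} and shows that joint connectivity suffices, however unstable the agents are. Firstly, if one agent can be observed from its samples and steered in finite time, then a single protocol achieves consensus on all uniformly jointly connected directed networks whose links persist for a fixed multiple of that time (Theorem~\ref{th:main}). The convergence rate is arbitrary, and the error is bounded linearly by the disturbances and the noise. Secondly, the protocol does not use the number of agents, the connectivity period or a noise bound, and a follower need not recognize the leader. Thirdly, for linear agents it runs on relative outputs alone, and stabilizability and detectability are then necessary and sufficient (Theorem~\ref{th:linear}). Fourthly, every linear protocol with anonymous neighbors is subject, on directed networks, to a bound on the product of the growth rate and the connectivity period, even if it exchanges controller states (Theorem~\ref{th:nolinear}). A restriction of the type found in \cite{CLH} is therefore unavoidable for such protocols, although the problem itself does not impose it.

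Two known ideas are used. Following the neighbor with the freshest information comes from \cite{Mitra}, and signaling through the plant is classical in decentralized control \cite{Wit,GS}. They cannot simply be combined. A signal carried by the motion of an agent is itself a tracking error, so it must vanish as consensus is approached, and it is then hidden by noise of unknown size. The new ingredient is to encode age multiplicatively, on a scale set by a second signal that spreads the observed disagreement. The age of a trajectory is then readable whenever its error is large compared with the noise.

Section~\ref{s:prel} collects notation and two known lemmas, and Section~\ref{s:problem} describes the agents and the network. The protocol and the three theorems are given in Section~\ref{s:main}. Section~\ref{s:ex} treats a network of Chua's oscillators, and Section~\ref{s:concl} lists what remains open.

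\section{Preliminaries}\label{s:prel}
The Euclidean norm and the induced matrix norm are written $\|\cdot\|$. Unless stated otherwise, an interval is a compact subinterval $I$ of $[0,\infty)$, and $|I|$ is its length. A set $S$ is \emph{$\tau$-dense} in an interval $I$ with $|I|\ge\tau$ if it meets every subinterval of $I$ of length $\tau$. It then has at least $|I|/\tau-1$ points in $I$. The first lemma is a form of Gronwall's inequality.

\begin{lemma}\label{l:gron}
Let $f(t,x)$ be $L$-Lipschitz in $x$. If $\dot x=f(t,x)+g$ and $\dot{\tilde x}=f(t,\tilde x)+\tilde g$ on $I$, then for all $t,t'\in I$,
\[
\|x(t)-\tilde x(t)\|\le e^{L|I|}\Big(\|x(t')-\tilde x(t')\|+\int_I\|g-\tilde g\|\Big).
\]
\end{lemma}

\begin{lemma}\label{l:zeros}\cite{Wang}
Let $A\in\R^{n\times n}$ and $p,x\in\R^n$, and let $\omega$ be the largest imaginary part of an eigenvalue of $A$. If $t\mapsto p^\top e^{At}x$ is not identically zero, it has at most $2(n-1)+\omega|I|/\pi$ zeros in an interval $I$.
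\end{lemma}

\section{Problem statement}\label{s:problem}
\subsection{Dynamical model of the agents}
The leader $0$ and the followers $1,\dots,N$ obey
\begin{equation}\label{e:agent}
\dot x_i=f(t,x_i)+Bu_i+\varepsilon_i,\qquad x_i\in\R^n,\qquad u_0=0,
\end{equation}
and have outputs $Cx_i$. The disturbances $\varepsilon_i$ are measurable, and $\varepsilon_0$ may contain an unknown input of the leader.

\begin{assumption}\label{a:lip}
The function $f$ is measurable in $t$ and $L$-Lipschitz in $x$, and $f(\cdot,0)$ is locally integrable.
\end{assumption}

A solution of $\dot\xi=f(t,\xi)$ on $[0,\infty)$ is called a \emph{free trajectory}. It is determined by its value at any instant. The next assumption concerns one agent only. In it, $\tau>0$ is the maximum sampling period.

\begin{assumption}\label{a:oc}
There exist $h\ge\tau$ and $c_0>0$ such that the following holds for every interval $I=[t,t+h]$ and all free trajectories $\xi,\tilde\xi$.

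\textnormal{(O)} If a finite set $S\subset I$ is $\tau$-dense in $I$, then
\[
\|\xi(t)-\tilde\xi(t)\|\le c_0\max_{\sigma\in S}\|C\xi(\sigma)-C\tilde\xi(\sigma)\|.
\]

\textnormal{(C)} There is a measurable input with $\sup_I\|u\|\le c_0\|\xi(t)-\tilde\xi(t)\|$ that takes the solution of $\dot x=f(t,x)+Bu$ from $\xi(t)$ to $\tilde\xi(t+h)$. Such an input is said to \emph{steer} $\xi$ to $\tilde\xi$.
\end{assumption}

\begin{lemma}\label{l:classes}
Assumption~\ref{a:oc} holds in the following two cases.

\textnormal{(i)} The agents are those of \cite{Menard}: the state consists of $q$ blocks of equal size, $Cx=x^{(1)}$, and
\[
\dot x^{(k)}=x^{(k+1)}+\varphi_k(t,x^{(1)},\dots,x^{(k)}),\qquad k=1,\dots,q,
\]
where $x^{(q+1)}$ stands for $u$ and $\varphi$ is $L_\varphi$-Lipschitz in $x$. Moreover $2q\tau\le h\le h_0$, where $h_0>0$ depends only on $q$ and $L_\varphi$.

\textnormal{(ii)} One has $f=Ax$ with $(A,B)$ controllable and $(A,C)$ observable. Moreover $h(1/\tau-\omega/\pi)\ge2n$, with $\omega$ as in Lemma~\ref{l:zeros}.
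\end{lemma}
\begin{proof}
(i) Let $A$ be the block shift matrix and let $h\le1$. For a solution $x$ with input $u$ and $x(t)=\xi(t)$, put $\eta^{(k)}(\sigma)=h^{k-1}(x-\tilde\xi)^{(k)}(t+h\sigma)$ for $\sigma\in[0,1]$. Then
\[
d\eta/d\sigma=A\eta+g(\sigma,\eta)+Bh^qu,\qquad g(\sigma,0)=0.
\]
Since $\varphi_k$ depends on the first $k$ blocks only, $g$ has Lipschitz constant $\ell=\sqrt q\,hL_\varphi$. Take $\ell\le1$. The constants in $O(\cdot)$ below depend only on $q$.

For (O), let $u=0$. Then $\eta(\sigma)=e^{A\sigma}\eta(0)+O(\ell\|\eta(0)\|)$, and $Ce^{A\sigma}\eta(0)=\sum_k\sigma^{k-1}\eta^{(k)}(0)/(k-1)!$. The rescaled set $S$ contains $q$ points $\sigma_k$ at mutual distance at least $1/(2q)$. Lagrange interpolation gives
\[
\|\eta(0)\|=O\big(\max_k\|C\eta(\sigma_k)\|+\ell\|\eta(0)\|\big),
\]
and the last term is absorbed when $\ell$ is small.

For (C), let $h^qu=B^\top e^{A^\top(1-\sigma)}W^{-1}p$, where $p\in\R^n$ and $W$ is the controllability Gramian of $(A,B)$ on $[0,1]$. Then $\eta(1)=e^A\eta(0)+p+\Psi(\eta(0),p)$, with $\Psi=\int_0^1e^{A(1-\sigma)}g\,d\sigma$. The map $\Psi$ vanishes at the origin and is $O(\ell)$-Lipschitz by Lemma~\ref{l:gron}. For small $\ell$, the contraction principle gives $p=O(\|\eta(0)\|)$ with $\eta(1)=0$.

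(ii) The Gramian input gives (C). If (O) fails, there are unit vectors $x_k$ and sets $S_k$, $\tau$-dense in $[0,h]$, with $\max_{\sigma\in S_k}\|Ce^{A\sigma}x_k\|\to0$. For a limit point $x$ of $(x_k)$, the zeros of $Ce^{A\sigma}x$ are $\tau$-dense in $[0,h]$. There are thus at least $h/\tau-1\ge2n-1+\omega h/\pi$ of them. By Lemma~\ref{l:zeros}, $Ce^{A\sigma}x\equiv0$, which contradicts observability.
\end{proof}

In both cases $h$ can be made arbitrarily small by sampling fast enough, and there is no restriction on $L_\varphi$ or on the real parts of the eigenvalues of $A$.

\subsection{Communication constraints}
Follower $i$ receives the samples
\[
y_{ij}(\sigma)=Cx_j(\sigma)+w_{ij}(\sigma),\qquad\sigma\in S_{ij},\quad j=0,\dots,N,
\]
and nothing else. The sets $S_{ij}\subset[0,\infty)$ are locally finite, possibly empty, and unrelated to each other. The link $(j,i)$ is \emph{active} on an interval $I$ if $S_{ij}$ is $\tau$-dense in $I$. The link $(i,i)$ is always active. A follower knows its own samples, and it can group the samples that arrive on one link while that link stays active. It does not know which agent is at the other end, and it does not recognize that agent after an interruption.

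Fix a dwell time $\tau_d\ge\tau$. A \emph{journey} to follower $i$ in an interval $I$ consists of distinct agents $0=i_0,i_1,\dots,i_p=i$ and intervals $J_1,\dots,J_p\subset I$ of length $\tau_d$, such that $(i_{r-1},i_r)$ is active on $J_r$ and each $J_r$ ends no later than the next one begins.

\begin{assumption}\label{a:net}
There exists $T$ such that every interval of length $T$ contains a journey to every follower.
\end{assumption}

\begin{remark}
This covers uniform joint connectivity. Consider a switching directed graph with dwell time $\tau_d$ whose edges are active while present. Suppose that its union over every interval of length $T_0$ has a spanning tree rooted at the leader. In each interval of length $T_0+2\tau_d$, some link from the agents already reached to a new agent is active for a time $\tau_d$. Hence $T=N(T_0+2\tau_d)$ is admissible. For a fixed graph in which every follower is within $k$ edges of the leader, one can take $T=k\tau_d$.
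\end{remark}

\begin{example}\label{ex:net}
Take $N=4$ and divide time into periods of length $\Theta\ge2\tau_d$. Links deliver samples at the multiples of $\tau$ while they are present. The link $(0,4)$ is always present. In the first half of a period, each of the followers $1$ and $2$ observes exactly one of the followers $3$ and $4$. These two choices form the \emph{label} of the period, which is $33$, $34$, $43$ or $44$. In the second half, followers $1$ and $2$ observe each other, and follower $3$ observes both. If the label $33$ never occurs, Assumption~\ref{a:net} holds with $T=3\Theta$. Indeed, an interval of this length contains two full periods. Follower $4$ is reached in the first and the other followers in the second.
\end{example}

Let $\delta$ be a locally bounded function with $\|\varepsilon_j(t)\|\le\delta(t)$ and $\|w_{ij}(t)\|\le\delta(t)$ for all $i,j,t$. It is unknown to the agents. Its supremum on $[t_1,t_2]\cap[0,\infty)$ is written $\delta[t_1,t_2]$.

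\begin{definition}\label{d:prob}
A protocol \emph{solves the consensus problem with rate $\beta>0$} if for every $T$ there is a constant $G(T)$ with the following property. For every $N$, every network satisfying Assumption~\ref{a:net} with this $T$, and all initial states, disturbances and noises,
\begin{equation}\label{e:goal}
\|x_i(t)-x_0(t)\|+\|u_i(t)\|\le G(T)H(t),\qquad t\ge0,\quad i=1,\dots,N,
\end{equation}
where
\[
H(t)=e^{-\beta t}\max_j\|x_j(0)-x_0(0)\|+\sup_{0\le\sigma\le t}e^{-\beta(t-\sigma)}\delta(\sigma).
\]
\end{definition}

The protocol is chosen before $N$, $T$ and the network. For bounded $\delta$, inequality \eqref{e:goal} implies the exponential practical consensus of \cite{Menard}. If $\delta(t)\to0$, the errors and the inputs tend to zero.

\section{Main result}\label{s:main}
\subsection{Consensus protocol}\label{s:protocol}
The unit of time is chosen so that $16h=1$. The protocol has two parameters, $K\ge1$ and $\rho\in(0,1)$, and uses a fixed unit vector $v\in\R^n$.

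Follower $i$ works in \emph{cycles} $[a,a+1)$, with $a=\theta_i,\theta_i+1,\dots$ The phase $\theta_i\in[0,1)$ is arbitrary and unknown to the other agents. During a cycle the follower holds a free trajectory $z$, called its \emph{target}, and two nonnegative numbers, the \emph{alarm} $m_i$ and the \emph{staleness} $s_i$. Before time $\theta_i+5$ it is \emph{idle}, that is, $u_i=0$ and $m_i=s_i=0$. Every cycle start $t\ge\theta_i+5$ is a \emph{decision time}, at which the follower performs three operations.

\emph{Reading the neighbors.} For a link $(j,i)$ that is active on an interval $I$ with $|I|\ge h$, define the residual
\[
R_j(I)=\min_{\xi\text{ free}}\ \max_{\sigma\in S_{ij}\cap I}\|C\xi(\sigma)-y_{ij}(\sigma)\|.
\]
A minimizer is called a \emph{best fit} on $I$. For each $j\ne i$ whose link is active on $[t-4,t]$, the follower computes a \emph{report} $(\hat z_j,\hat m_j,\hat s_j)$:
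\begin{itemize}
\item $\hat z_j$ is a best fit on an interval that minimizes $R_j$ among the subintervals of $[t-3,t-2]$ of length $5h$;
\item $\hat m_j$ is the minimum of $R_j$ over the subintervals of $[t-2,t]$ of length $11h$;
\item $\hat s_j=R_j([t-4,t])$.
\end{itemize}
It adds a report on itself, in which $\hat z_i$ is a best fit to its own samples on $[t-h,t]$, $\hat m_i=m_i(t-1)$ and $\hat s_i=s_i(t-1)$.

\emph{Choosing a target.} With $j$ ranging over all reports, its own included, the follower picks $j^*$ minimizing $\hat s_j$ and sets
\begin{equation}\label{e:update}
\begin{aligned}
z&=\hat z_{j^*},&\qquad D&=\max_j\|\hat z_j(t)-\hat z_i(t)\|,\\
m_i(t)&=D+\rho\max_j\hat m_j,&\qquad s_i(t)&=K\hat s_{j^*}+m_i(t).
\end{aligned}
\end{equation}

\emph{Moving.} Let $z^{[r]}$ be the free trajectory with value $z(t)+rv$ at time $t$. The new cycle is divided into $16$ slots of length $h$, and the following open-loop input is applied.
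\begin{center}
\begin{tabular}{cl|cl}
slot&input&slot&input\\\hline
1&steer $\hat z_i$ to $z^{[s_i]}$&9&steer $z$ to $z^{[m_i]}$\\
2&zero&10&zero\\
3&steer $z^{[s_i]}$ to $z$&11&steer $z^{[m_i]}$ to $z$\\
4--8&zero&12--16&zero
\end{tabular}
\end{center}
Slots 4--8 and 12--16 are the two \emph{rests} of the cycle. Slots 2--4 and 10--12 are its two \emph{signals}, with \emph{amplitudes} $s_i$ and $m_i$.

\begin{remark}
The protocol is well defined. Best fits exist because the cost is continuous and, by (O), coercive. The minima over intervals involve finitely many sets of samples, and ties may be broken arbitrarily. Each decision uses only samples already received and fixes a bounded input for one cycle, so solutions exist for all time.
\end{remark}

\begin{remark}
The leader displays zero staleness simply by applying no input. Each time a trajectory is passed on, its staleness is multiplied by about $K$, which will be chosen larger than the factor by which its error can grow. This alone would not expose a group of followers that agree on a wrong trajectory and have zero staleness. The alarm deals with that case: a disagreement is seen somewhere on a journey to the group, and the alarm carries it inside.
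\end{remark}

\subsection{Convergence result}
\begin{theorem}\label{th:main}
Let Assumptions~\ref{a:lip} and~\ref{a:oc} hold and let $\tau_d\ge80h$. There is a constant $c\ge2$, depending only on $L$, $\|B\|$, $\|C\|$ and $c_0$ in the time unit $16h=1$, with the following property. If $\beta>0$ and
\begin{equation}\label{e:tuning}
K\ge2c^2,\qquad0<\rho\le\frac{e^{-2\beta}}{4c},
\end{equation}
then the protocol of Section~\ref{s:protocol} solves the consensus problem with rate $\beta$, for all phases $\theta_i$. One can take $G(T)=e^{\kappa T}$, where $\kappa$ depends only on the agent model and on $\beta,K,\rho$.
\end{theorem}

\begin{remark}\label{r:exp}
The bound depends on the network only through $T$, and no protocol can avoid its exponential growth in $T$. Let $f=Ax$, where $A$ has an eigenvalue of real part $\alpha>0$, and let a single follower with $x_1(0)=0$ observe the leader only from time $T-\tau_d$ on. Until then the follower moves in the same way for $x_0(0)$ and for $-x_0(0)$. Hence $G(T)\ge\|e^{A(T-\tau_d)}\|\ge e^{\alpha(T-\tau_d)}$.
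\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are four steps. Step~1 shows that a report recovers a target up to the noise, and the two amplitudes up to constant factors and the noise. Step~2 goes forward along a journey, to bound errors and stalenesses by alarms. Step~3 goes backward along the choices $j^*$, to show that the errors are much smaller than the alarms. Step~4 closes the loop.

By shrinking the intervals of the journeys one may take $\tau_d=5$, so that $T\ge5$. The leader is given the phase $0$ and is always idle. The target of an idle cycle $[a,a+1)$ of agent $j$ is defined as the free trajectory through $x_j(a)$. On any cycle $[a,a+1)$ of agent $j$, with target $z$, put
\[
e_j=\|z(a)-x_0(a)\|.
\]
The functions $e_j,m_j,s_j$ are defined on $[1,\infty)$, are constant on the cycles of $j$, and vanish for $j=0$. Let $E=\max_je_j$ and $M=\max_jm_j$. By \eqref{e:update},
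\begin{equation}\label{e:mono}
s_j\ge m_j,\qquad m_j(a+1)\ge\rho\,m_j(a).
\end{equation}

\noindent\emph{Step 1. Accuracy of the reports.}
Let $t$ be a decision time of follower $i$ and let $\bar\delta=\delta[t-6,t]$. The claim is that, for each report $j$, agent $j$ has a cycle starting at some $a\in[t-4,t-1]$ such that
\begin{gather}
\|\hat z_j(t)-x_0(t)\|\le c\,(e_j(a)+\bar\delta),\label{e:r1}\\
s_j(a)\le c\,(\hat s_j+\bar\delta),\qquad\rho^3m_j(a)\le c\,(\hat m_j+\bar\delta),\label{e:r2}\\
\hat s_j\le c\,\Big(\sup_{[t-4,t)}s_j+\bar\delta\Big),\qquad\hat m_j\le c\,(m_j(t-1)+\bar\delta),\label{e:r3}
\end{gather}
with $a=t-1$ when $j=i$. In this step, $\lesssim$ hides constants that depend only on $L,\|B\|,\|C\|,c_0$. In particular, they do not depend on $K$ or $\rho$.

Let $I\subset[t-4,t]$ with $|I|\ge h$. Comparing $x_j$ with the free trajectory that agrees with it at the start of $I$ gives, by Lemma~\ref{l:gron},
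\begin{equation}\label{e:up}
R_j(I)\lesssim\int_I\|u_j\|+\bar\delta.
\end{equation}
Next, let $\hat\xi$ be a best fit on $I$. Suppose that a free trajectory $\xi$ satisfies $\|x_j-\xi\|\lesssim\bar\delta$ on a subinterval of $I$ of length $h$. Then (O) on this subinterval and Lemma~\ref{l:gron} give
\begin{equation}\label{e:fit}
\|\hat\xi-\xi\|\lesssim R_j(I)+\bar\delta\quad\text{on }[t-5,t].
\end{equation}

The same two arguments apply to the samples that a follower takes of itself in the slot before a decision, where its input is zero. Consequently, in each non-idle cycle of $j$ that meets $[t-4,t]$, the planned motion starts within $\lesssim\bar\delta$ of the true state. By Lemma~\ref{l:gron}, $x_j$ stays within $\lesssim\bar\delta$ of that motion during the cycle, up to time $t$. In particular, $x_j$ is this close to the target $z$ on the rests, and to $z^{[r]}$ on the first slot of a signal of amplitude $r$. The same holds in idle cycles, with $r=0$. Applying \eqref{e:fit} to the first and last slots of a signal, and evaluating at the start of its cycle, yields
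\begin{equation}\label{e:low}
r\lesssim R_j(I)+\bar\delta\quad\text{if $I$ contains a signal of $j$ of amplitude }r.
\end{equation}
Finally, (C) and $D\le m_j\le s_j$ give
\begin{equation}\label{e:input}
\|u_j\|\lesssim s_j\ \text{ on the whole cycle},\qquad\|u_j\|\lesssim m_j\ \text{ on slots 4--16}.
\end{equation}

For $j=i$, the estimate $\hat z_i(t)$ is within $\lesssim\bar\delta$ of $x_i(t)$, hence of the previous target. Lemma~\ref{l:gron} gives \eqref{e:r1}, while \eqref{e:r2} and \eqref{e:r3} are immediate. Now let $j\ne i$.

\emph{The target.} The rests of $j$ have length $5h$ and are separated by gaps of length $3h$. Thus $[t-3,t-2]$ contains a whole rest, and by \eqref{e:up} the interval $I$ selected for $\hat z_j$ has $R_j(I)\lesssim\bar\delta$. Since $|I|=5h$, this interval meets at most one open gap, so it has a subinterval of length $h$ inside a rest. Let $a$ be the start of the cycle containing that rest and let $z$ be its target. Then $t-4<a<t-2$. By \eqref{e:fit}, $\|\hat z_j(t)-z(t)\|\lesssim\bar\delta$, and Lemma~\ref{l:gron} gives \eqref{e:r1}.

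\emph{The staleness.} The first signal of the same cycle lies in $[t-4,t]$, so \eqref{e:low} gives the first inequality of \eqref{e:r2}. The first inequality of \eqref{e:r3} follows from \eqref{e:up} and \eqref{e:input}.

\emph{The alarm.} Signals have length $3h$ and recur every $8h$. The interval of length $11h$ that defines $\hat m_j$ therefore contains one. This signal lies in $[t-2,t]$, so its cycle starts at one of the times $a,\dots,a+3$. By \eqref{e:mono} its amplitude is at least $\rho^3m_j(a)$, and \eqref{e:low} gives the second inequality of \eqref{e:r2}. On the other hand, the cycle of $j$ containing $t-1$ lies in $[t-2,t]$, and its slots 4--14 form an interval of length $11h$. On this interval, \eqref{e:up} and \eqref{e:input} give the second inequality of \eqref{e:r3}.

This proves the claim and fixes $c\ge2$. The accuracy of a follower's estimate of itself, the bound $D\le s_i$, \eqref{e:input} and Lemma~\ref{l:gron} also give, for all $t\ge1$,
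\begin{equation}\label{e:track}
\|x_i(t)-x_0(t)\|+\|u_i(t)\|\lesssim e_i(t)+s_i(t)+\delta[t-2,t].
\end{equation}

\noindent\emph{Step 2. Forward along a journey.}
Put
\[
\gamma=\max\{c^2\rho^{-4}+2c+2,\ 2Kc+1\},\qquad\Gamma=\gamma^{2T}.
\]
Let $t\ge T+1$, $\bar M=\sup_{[t-T,t]}M$ and $\bar\delta=\delta[t-T-2,t]$. The claim is that every follower $i$ satisfies
\begin{equation}\label{e:journey}
e_i(t)\le\Gamma(m_i(t)+\bar\delta),\qquad s_i(t)\le\Gamma(\bar M+\bar\delta).
\end{equation}

For $g\ge1$, call agent $j$ \emph{$g$-good} at time $\sigma$ if
\[
e_j(\sigma)\le g(m_j(\sigma)+\bar\delta)\quad\text{and}\quad s_j(\sigma)\le g(\bar M+\bar\delta).
\]
The leader is always $1$-good. Let follower $k$ decide at a time $\sigma\in[t-T+4,t]$ and consider one of its reports $j$. Suppose either that $j=k$ and $k$ is $g$-good at $\sigma-1$, or that $j\ne k$ and $j$ is $g$-good throughout $[\sigma-4,\sigma)$. By \eqref{e:r2} and \eqref{e:update}, $m_j(a)\le c\rho^{-4}(m_k(\sigma)+\bar\delta)$. Whichever report $k$ selects, \eqref{e:r1} and \eqref{e:r3} then give
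\begin{align*}
e_k(\sigma)&\le\|\hat z_j(\sigma)-x_0(\sigma)\|+2D\le cg\,m_j(a)+2cg\bar\delta+2m_k(\sigma)\le\gamma g\,(m_k(\sigma)+\bar\delta),\\
s_k(\sigma)&\le K\hat s_j+\bar M\le Kc\big(g(\bar M+\bar\delta)+\bar\delta\big)+\bar M\le\gamma g\,(\bar M+\bar\delta).
\end{align*}
For $j=k$, the second line uses $\hat s_k=s_k(\sigma-1)$ directly. So $k$ is $\gamma g$-good on its new cycle.

Take a journey to $i$ in $[t-T,t]$ and write $J_r=[b_r,b_r+5]$. Follower $i_r$ starts a cycle at some $t_r\in[b_r+4,b_r+5)$, and this is a decision time because $t_r\ge5$. Since $[t_r-4,t_r]\subset J_r$, it has a report on $i_{r-1}$. Moreover $t_{r-1}\le t_r-4$ for $r\ge2$. By induction, $i_r$ is $\gamma^{r+\sigma-t_1}$-good at every $\sigma\in[t_r,t]$. The journey has at most $T$ links, so \eqref{e:journey} follows.

\noindent\emph{Step 3. Backward along the choices.}
Let $\nu\ge1$ be an integer and $t\ge T+4\nu+2$. Keep $\bar M$ as above and let $\bar\delta=\delta[t-T-4\nu-3,t]$. The claim is that
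\begin{equation}\label{e:small}
E(t)\le2^{-\nu}\Gamma^2\bar M+4c^{\nu+1}\Gamma^2\bar\delta.
\end{equation}

Let $j_0=i$ be a follower and let $a_0$ be the start of its cycle containing $t$. As long as $r<\nu$ and $j_r\ne0$, let $j_{r+1}$ be the agent whose report $j_r$ selected at time $a_r$, possibly $j_r$ itself. Let $a_{r+1}$ be the cycle start that Step~1 associates with this report. One has $a_r\ge t-1-4r\ge T+1\ge6$, so none of the followers met is idle. Write $e^{(r)}=e_{j_r}(a_r)$ and $s^{(r)}=s_{j_r}(a_r)$. By \eqref{e:update}, \eqref{e:tuning}, \eqref{e:r1} and \eqref{e:r2},
\[
e^{(r)}\le c\,(e^{(r+1)}+\bar\delta),\qquad s^{(r+1)}\le c\Big(\frac{s^{(r)}}{K}+\bar\delta\Big)\le\frac{s^{(r)}}{2c}+c\bar\delta.
\]
Since $c\ge2$, iteration gives
\[
e_i(t)\le c^r(e^{(r)}+2\bar\delta),\qquad s^{(r)}\le(2c)^{-r}s_i(t)+2c\bar\delta.
\]
If the chain reaches the leader, then $e^{(r)}=0$ for some $r\le\nu$, and $e_i(t)\le2c^\nu\bar\delta$. Otherwise, use the first inequality of \eqref{e:journey} at time $a_\nu$, then $m\le s$, and then the second inequality of \eqref{e:journey} at time $t$:
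\[
e^{(\nu)}\le\Gamma(s^{(\nu)}+\bar\delta)\le(2c)^{-\nu}\Gamma^2(\bar M+\bar\delta)+(2c+1)\Gamma\bar\delta.
\]
In both cases \eqref{e:small} follows.

\noindent\emph{Step 4. Closing the loop.}
Fix $t_f\ge1$ and put
\[
X=\max_j\|x_j(0)-x_0(0)\|,\qquad d=\sup_{\sigma\le t_f}e^{\beta\sigma}\delta(\sigma),\qquad\mu=\sup_{1\le t\le t_f}e^{\beta t}M(t).
\]
The number $\mu$ is finite, since only finitely many cycles are involved. From now on, the constants in $O(\cdot)$ depend only on the model and on $\beta,K,\rho$.

At a decision time $a$, \eqref{e:update}, \eqref{e:r1} and \eqref{e:r3} give
\begin{equation}\label{e:alarm}
m_i(a)\le2c\sup_{[a-4,a-1]}E+c\rho\,M(a-1)+3c\,\delta[a-6,a].
\end{equation}
Let $V(t)=\sup_{[1,t]}\max_j(e_j+s_j)$. By \eqref{e:r1}, \eqref{e:alarm} and $s_i(a)\le Ks_i(a-1)+m_i(a)$, one has
\[
e_i(a)+s_i(a)\le(K+4c)(V(a-1)+d)
\]
at every decision time $a\le t_f$. In idle cycles, $e_i+s_i=O(X+d)$ by Lemma~\ref{l:gron}. Hence
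\begin{equation}\label{e:growth}
V(t)\le e^{O(t)}(X+d),\qquad1\le t\le t_f.
\end{equation}

Let $\nu$ be the least integer with $2^\nu\ge8c\Gamma^2e^{\beta(T+5)}$, and let $t_*=T+4\nu+7$. Both are $O(T)$, and they enter the analysis only. For $t_*\le t\le t_f$, apply \eqref{e:alarm} at the start of the current cycle of each follower, and bound $E$ on $[t-5,t-1]$ by \eqref{e:small}. With \eqref{e:tuning}, this gives
\[
e^{\beta t}M(t)\le\big(2c\,2^{-\nu}\Gamma^2e^{\beta(T+5)}+c\rho e^{2\beta}\big)\mu+e^{O(T)}d\le\frac\mu2+e^{O(T)}d.
\]
For $t\le\min(t_*,t_f)$, inequality \eqref{e:growth} gives $e^{\beta t}M(t)\le e^{O(T)}(X+d)$. Therefore $\mu\le e^{O(T)}(X+d)$.

By \eqref{e:journey} if $t_f\ge T+1$, and by \eqref{e:growth} otherwise,
\[
e_i(t_f)+s_i(t_f)\le e^{O(T)}e^{-\beta t_f}(X+d)=e^{O(T)}H(t_f).
\]
Inequality \eqref{e:track} now yields \eqref{e:goal} at time $t_f$. On $[0,1]$ the inputs vanish, and \eqref{e:goal} follows from Lemma~\ref{l:gron}.
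\end{proof}

\subsection{Linear agents with relative measurements}
Let $f=Ax$, and suppose that a follower has no measurement of its own output. It receives only
\begin{equation}\label{e:rel}
y_{ij}(\sigma)=C\big(x_j(\sigma)-x_i(\sigma)\big)+w_{ij}(\sigma),\qquad\sigma\in S_{ij},\quad j\ne i.
\end{equation}
On-board sensors can supply these data, so that the agents need not communicate at all.

\begin{theorem}\label{th:linear}
Let $\tau_d>0$ be arbitrary and let $\tau\le\tau_d/(160n+\omega\tau_d/\pi)$, with $\omega$ as in Lemma~\ref{l:zeros}. Some protocol using only the measurements \eqref{e:rel} solves the consensus problem with a positive rate if and only if $(A,B)$ is stabilizable and $(A,C)$ is detectable. One can then take $G(T)=e^{\kappa T}$. If $(A,B)$ is controllable and $(A,C)$ is observable, every rate is achievable.
\end{theorem}
\begin{proof}
\emph{Step 1. Controllable and observable agents.} By Lemma~\ref{l:classes}(ii), Assumption~\ref{a:oc} holds with $h=\tau_d/80$, and the steering inputs depend only on $\xi-\tilde\xi$. Normalize $16h=1$. At a decision time $t$, follower $i$ computes from its own past input the solution of $\dot p=Ap+Bu_i$ with $p(t-4)=0$. It runs the protocol on the data $y_{ij}+Cp$ for $j\ne i$, and on the values of $Cp$ on a $\tau$-dense grid for $j=i$.

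Let $\zeta$ be the free trajectory through $x_i(t-4)$, which the follower does not know. On $[t-4,t]$ one has $x_i=\zeta+p+O(\delta[t-4,t])$. For every $j$, the data above therefore equal
\[
Cx_j-C\zeta+O(\delta[t-4,t]).
\]
Adding $C\zeta$ to all the data translates all best fits by $\zeta$. It leaves the residuals, $D$, $m_i$, $s_i$, the admissible choices of $j^*$ and the steering inputs unchanged. The follower thus applies an input that the protocol of Section~\ref{s:protocol} would produce from absolute samples with noise $O(\delta[t-4,t])$.

The noise attached to a sample may now differ between two decisions. The proof of Theorem~\ref{th:main} uses only its size at each decision, so that proof applies with every window of $\delta$ extended by $4$ to the left.

\emph{Step 2. Stabilizable and detectable agents.} Replace $x_j$ by $x_j-x_0$ and $\varepsilon_j$ by $\varepsilon_j-\varepsilon_0$, which does not change \eqref{e:rel}. Apart from the disturbances, a Kalman decomposition reads
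\begin{align*}
\dot x^a&=A_ax^a+A_{ab}x^b+B_au,&\dot x^b&=A_bx^b,\\
\dot x^c&=A_cx^c+A_{ca}x^a+A_{cb}x^b+B_cu,&Cx&=C_ax^a+C_bx^b,
\end{align*}
where $(A_a,B_a,C_a)$ is controllable and observable, and $A_b$ and $A_c$ are Hurwitz. Choose $\beta>0$ such that $A_b+\beta I$ and $A_c+\beta I$ are Hurwitz. Apply the protocol of Step~1 for $(A_a,B_a,C_a)$, or $u_i=0$ if this part is absent.

The function $e^{\beta t}H(t)$ is nondecreasing, so $x_j^b(t)=O(H(t))$ and $\sup_{\sigma\le t}e^{-\beta(t-\sigma)}H(\sigma)=H(t)$. Treating the terms in $x^b$ as disturbances and noise, Step~1 bounds $x_i^a$ and $u_i$ by $e^{O(T)}H(t)$. Variation of constants gives the same bound for $x_i^c$.

\emph{Step 3. Necessity.} Take one follower, a permanent link and $\delta=0$. The uncontrollable part of $x_1-x_0$ does not depend on the input, so it must decay. If $x_1(0)-x_0(0)$ is unobservable, the measurements and hence the input are the same as for a zero initial error. By \eqref{e:goal} that input is zero, so the unobservable modes must decay as well.
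\end{proof}

\subsection{Limitation of linear protocols}
Let again $f=Ax$. For this subsection, enlarge the model by letting every agent broadcast an auxiliary vector with its samples. The leader may broadcast its whole state. A protocol is called \emph{linear} if the input and the auxiliary vector of each follower are linear combinations of its own samples and of the data it has received earlier. The matrix coefficients are locally bounded measurable functions of time. They may depend on the follower, on $N$ and $T$, on the past sampling instants of each incoming link, and on whether that link comes from the leader. As in Section~\ref{s:problem}, they may not depend on which follower is at the other end of a link. Memory is unrestricted.

\begin{theorem}\label{th:nolinear}
Suppose that $A$ has an eigenvalue of real part $\alpha>0$, and let $T\ge6\tau_d$. For every linear protocol and every integer $k\ge1$, there are a network with $N=4$ satisfying Assumption~\ref{a:net} with this $T$, and initial states with $\max_j\|x_j(0)-x_0(0)\|=1$, such that for $\delta=0$,
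\[
\|x_1(kT/3)-x_0(kT/3)\|\ge\Big(\frac{e^{\alpha T/3}}{3}\Big)^k.
\]
In particular, \eqref{e:goal} fails as soon as $\alpha T>3\ln3$, and no linear protocol solves the consensus problem.
\end{theorem}
\begin{proof}
Use the networks of Example~\ref{ex:net} with $\Theta=T/3$. Start all followers at $0$, and start the leader at a unit vector with $\|e^{Ak\Theta}x_0(0)\|\ge e^{\alpha k\Theta}$. Each follower sees the same pattern of incoming links whatever the labels are, so its coefficients do not depend on the labels.

Let $Z_l$ collect the states at time $l\Theta$ and all data received before that time, indexed as their receivers see them. If period $l$ has label $\lambda$, then $Z_{l+1}=\Phi_l^\lambda Z_l$ for a linear map $\Phi_l^\lambda$. During the first half of the period, the components of agents $0$, $3$ and $4$ do not depend on $\lambda$. Those of follower $1$ depend only on its first digit, and those of follower $2$ only on its second digit. The second half applies a linear map that does not depend on $\lambda$. Hence
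\[
\Phi_l^{33}=\Phi_l^{34}+\Phi_l^{43}-\Phi_l^{44}.
\]
If every label is $33$, followers $1$, $2$ and $3$ receive nothing from agents $0$ and $4$, and they stay at zero. The error of follower $1$ at time $k\Theta$ is then $-e^{Ak\Theta}x_0(0)$. Expanding $\Phi_{k-1}^{33}\cdots\Phi_0^{33}$ writes this vector as a signed sum of its errors under the $3^k$ label sequences that avoid $33$. One of these errors has norm at least $3^{-k}e^{\alpha k\Theta}$. Continuing that sequence with the label $44$ gives the required network.
\end{proof}

\begin{remark}
The argument applies equally to continuous-time linear laws with unit edge weights, if $Z_l$ is taken to collect the plant and controller states. This includes the static law of \cite{CLH} when it is used on directed networks.
\end{remark}

\section{Example}\label{s:ex}
Consider the Chua's oscillators simulated in \cite{Menard}. The state is $(x^{(1)},x^{(2)})=(p,b)\in\R^3\times\R^3$, the position $p$ is measured, and $\dot p=b$, $\dot b=\varphi_2(p,b)+u$, with
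\[
\varphi_2(p,b)=\begin{pmatrix}10\big(b_2-b_1+0.3247(|b_1+1|-|b_1-1|)\big)\\b_1-b_2+b_3\\-19.53\,b_2-0.1636\,b_3-3.906\sin(0.5p_1)\end{pmatrix}.
\]
Time is in seconds. The Frobenius norms of the partial Jacobians in $p$ and in $b$ are less than $2$ and $25$. The difference $\eta$ between the positions of two free trajectories therefore satisfies $\|\ddot\eta\|\le2\|\eta\|+25\|\dot\eta\|$.

Assumption~\ref{a:oc} holds for every $\tau\le0.1$ with $h=2.2\tau$. For (C), steer during a time $\min(h,h_0)$ by Lemma~\ref{l:classes}(i), and then apply no input. For (O), a $\tau$-dense set in an interval of length $h$ contains two points at a distance $\ell\in[0.2\tau,1.2\tau]$. Let $Y$ be the larger value of $\|\eta\|$ at these points, and let $r$ be $\eta$ minus its affine interpolant. Between the two points, integration by parts gives $\|\dot r\|_{L^2}^2\le\|r\|_{L^2}\|\ddot r\|_{L^2}$, and Wirtinger's inequality gives $\|r\|_{L^2}\le(\ell/\pi)\|\dot r\|_{L^2}$. Hence
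\[
\|\dot r\|_{L^2}\le\frac\ell\pi\|\ddot r\|_{L^2}\le\Big(\frac{2\ell^2}{\pi^2}+\frac{25\ell}\pi\Big)\|\dot r\|_{L^2}+O(Y)\le0.96\,\|\dot r\|_{L^2}+O(Y),
\]
with constants depending on $\tau$. So $(\eta,\dot\eta)=O(Y)$ at some instant, and Lemma~\ref{l:gron} gives (O).

Theorem~\ref{th:main} thus provides, for each $\tau\le0.1$~s, one protocol that synchronizes any number of these oscillators with their leader. It works on every fixed graph with a spanning tree rooted at the leader, and on every uniformly jointly connected network with dwell time $176\tau$. With $\tau=1$~ms, for instance, a link has to last only $0.176$~s, while the outages may have any bounded length. For comparison, the simulations of \cite{Menard} use sampling periods up to $0.04$~s on one fixed graph with ten followers, and the sufficient condition proved there requires less than $10^{-8}$~s on that graph.

\section{Conclusion}\label{s:concl}
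Uniform joint connectivity is enough for robust leader-following consensus from asynchronous output samples, whatever the instability of the agents. One protocol serves all networks with a given dwell time. For linear agents it needs only relative outputs, under conditions that are also necessary, whereas linear protocols with anonymous neighbors fail.

The protocol uses the samples of each neighbor separately, and it needs a lower bound on the dwell time. Its best fits are convex programs for linear agents but may be nonconvex otherwise. Its constants have not been optimized, and it has not been tested numerically. The best exponent $\kappa$, the case where only a weighted sum of relative outputs is measured, and the leaderless problem are not addressed here.

\end{document}
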